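\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A Short Proof of the Gaussian Law for Fluctuations of Zeta Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

\begin{quotation}
A short proof is given of Kargin's theorem that the displacements of zeta zeros from their expected positions are jointly Gaussian in the limit, with convergence of all moments. The counting function of the zeros is trapped between two sums over primes. Apart from textbook facts, only Selberg's density estimate is quoted. The Riemann hypothesis is not used.
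\end{quotation}

\section{Introduction}

Selberg \cite{selberg} proved that the error term in the counting formula for the zeta zeros has Gaussian statistics. One can ask the same question about the position of the $k$-th zero. Selberg announced the moments of its displacement, and proofs were supplied by Korolev (see \cite{korolev1}, \cite{korolev2}). Kargin \cite{kargin} obtained the Gaussian law independently and also found the joint law of two zeros. His results are the counterparts of Gustavsson's theorems on random Hermitian matrices \cite{gustavsson}, and his covariance is the one that Bourgade \cite{bourgade} found for $\log\zeta$. The aim of this paper is to prove Kargin's theorems by a simpler method.

Write the non-trivial zeros as $\rho=\frac12+\delta+i\gamma$. Let $\gamma_1\le\gamma_2\le\ldots$ be the positive ordinates, with multiplicity, and let $\mathcal N(t)=\#\{k:\gamma_k\le t\}$.\footnote{The introduction of \cite{kargin} lists the zeros with $\delta\ge0$. The proofs there apply the Riemann--von Mangoldt formula to this list, so a zero with $\delta>0$ is counted together with its mirror image, as it is here.} The Riemann--von Mangoldt formula gives
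\begin{equation}\label{rvm}
\mathcal N(t)=M(t)+O(\log t),\qquad M(t):=\frac{t}{2\pi}\log\frac{t}{2\pi e}+\frac{11}{8}.
\end{equation}
Let $\tau$ be the inverse of the increasing function $M$ on $[2\pi,\infty)$, and put
\begin{equation*}
t_k:=\tau(k),\qquad \sigma_k:=\frac{\sqrt{2\log\log t_k}}{\log t_k},\qquad f_k:=\frac{\gamma_k-t_k}{\sigma_k}.
\end{equation*}
Fix $\theta\in(1/2,1]$, set $H=\lfloor N^\theta\rfloor$, and draw $k$ uniformly from $\{N,\ldots,N+H-1\}$.

\begin{theorem}\label{main1}
As $N\to\infty$, the distribution function and all moments of $f_k$ converge to those of a standard Gaussian variable.
\end{theorem}

This is Theorem 1.1 of \cite{kargin}. It is the case $r=1$, $d_1=0$ of the next statement.

\begin{theorem}\label{main2}
Fix $r\ge1$ and $A>0$. Let $d_1,\ldots,d_r$ be integers depending on $N$, with $|d_j|\le(\log N)^A$, for which the limits
\begin{equation}\label{beta}
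\beta_{ij}=\lim_{N\to\infty}\frac{\log(1+|d_i-d_j|)}{\log\log N}
\end{equation}
exist. Then there is a centered Gaussian vector $Y$ with $\E Y_iY_j=(1-\beta_{ij})_+$, and as $N\to\infty$,\newline
(i) the joint distribution function of $(f_{k+d_1},\ldots,f_{k+d_r})$ tends to that of $Y$ at every point;\newline
(ii) every joint moment of this vector tends to the same moment of $Y$.
\end{theorem}

Theorem 1.2 of \cite{kargin} is the case $\theta=1$, $r=2$, $d_1=0$, $d_2=\lfloor(\log N)^\beta\rfloor$. The extension to $r>2$ is indicated there without proof.

The arguments of Kargin and Korolev rest on Selberg's approximate formula for $S(t)=\pi^{-1}\arg\zeta(\frac12+it)$, whose remainder involves an abscissa that depends on the zeros near $t$. All moments of this remainder must then be estimated along a discrete sequence. In \cite{kargin} this takes van der Corput's method and a discrete version of Selberg's lemma on the abscissa, and a count of pairings is needed afterwards for the joint moments. None of these steps occurs below, and no limit theorem or moment bound for $S(t)$ is quoted. Three observations make this possible.

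First, if the index of a zero is treated as a real variable, then an exact identity links its displacement to the counting error at a continuously distributed point. No sum over a discrete sequence has to be estimated.

Second, the indicator of an interval has band-limited majorants and minorants whose real parts keep this property in a thin strip. In the explicit formula, all zeros near the critical line then contribute with the favourable sign, however they cluster.

Third, convergence of moments needs only a tail bound, and the width of the strip can be chosen separately for each level of the tail. For this reason a first moment estimate is enough for the zeros outside the strip.

Each of these has antecedents. Passing from positions to counts is the starting point of \cite{gustavsson} and \cite{kargin}, and Lemma 2 of \cite{korolev1} is an integer version of our identity. Majorants were combined with the explicit formula by Goldston and Gonek \cite{gg} to bound $S(t)$ under the Riemann hypothesis, and by Faifman and Rudnick \cite{fr} to prove a central limit theorem over function fields. Test functions with positive real part in a strip are familiar from discriminant bounds \cite{odlyzko} and from Tsang's work \cite{tsang}. Adapting the length of a prime sum to the level of the tail is a device of Soundararajan \cite{sound}. The comparison of prime sums with independent variables is standard; see \cite{bourgade}.

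The closest unconditional arguments that we know are those of Maples and Rodgers \cite{mr} and Dobner \cite{dobner}. They also use band-limited kernels and density estimates, but they control clusters of zeros by quoting moment bounds for increments of $S(t)$. The short proof of Selberg's theorem by Radziwi\l\l\ and Soundararajan \cite{rs} concerns $\log|\zeta|$ and does not give the distribution of $S(t)$.

Section \ref{s:outline} reduces Theorem \ref{main2} to two statements about the counting error. Section \ref{s:test} constructs the test functions, and Section \ref{s:explicit} uses them to trap the error between two prime sums. The moments and the covariance of these sums are found in Sections \ref{s:moments} and \ref{s:cov}. Section \ref{s:error} finishes the proof, and Section \ref{s:conclusion} comments on the range of $\theta$.

\section{Outline of Proofs}\label{s:outline}

Throughout, $N$ is large and
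\begin{equation*}
L:=\log N,\qquad s:=\sqrt{\frac{\log L}{2\pi^2}}.
\end{equation*}
Let $v$ be uniform on the real interval $[N,N+H)$, so that we may take $k=\lfloor v\rfloor$. A \emph{shift} is a non-random real number $a=a(N)$ with $|a|\le L^{A+2}$. Implied constants may depend on fixed parameters, such as $\theta$, $A$, $r$ and the order $m$ of a moment, but not on the shifts. Since $M'(t)=\frac1{2\pi}\log\frac t{2\pi}$, we have, uniformly for $N/2\le u\le3N$,
\begin{equation}\label{tau}
\tau(u)\asymp N/L,\qquad \tau'(u)\sim2\pi/L,\qquad \tau''(u)\ll1/N.
\end{equation}

Define the displacement and the counting error by
\begin{equation*}
D(u):=M(\gamma_{\lfloor u\rfloor})-u,\qquad R(u):=\mathcal N(\tau(u))+1-u.
\end{equation*}
Because $\mathcal N$ takes integer values, $\gamma_{\lfloor u\rfloor}>t$ holds exactly when $\mathcal N(t)+1\le u$. Taking $t=\tau(u+y)$, we find that for real $u\ge1$ and $y\ge1-u$,
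\begin{equation}\label{identity}
D(u)>y\quad\Longleftrightarrow\quad R(u+y)\le-y.
\end{equation}
By (\ref{rvm}), there is a constant $C_0$ such that $|R|<C_0L$ on $[N/2,3N]$. We will prove two further facts about $R$.

\begin{theorem}\label{lawR}
Let $a_1,\ldots,a_r$ be shifts that satisfy (\ref{beta}) in place of $d_1,\ldots,d_r$. Then the Gaussian vector $Y$ exists, and for all real $\xi_1,\ldots,\xi_r$,
\begin{equation*}
\Prob\{R(v+a_j)\le s\xi_j\text{ for all }j\}\to\Prob\{Y_j\le\xi_j\text{ for all }j\}.
\end{equation*}
\end{theorem}

\begin{theorem}\label{tailR}
For each even $m\ge2$, uniformly over shifts $a$ and $y>0$,
\begin{equation*}
\Prob\{|R(v+a)|\ge y\}\ll(s/y)^m.
\end{equation*}
\end{theorem}

\textbf{Proof of Theorem \ref{main2}:} Fix $\xi_1,\ldots,\xi_r$ and put $a_j=d_j+s\xi_j$. This changes the numerator in (\ref{beta}) by $O(\log s)$, so the limits are unaffected. By (\ref{identity}), Theorem \ref{lawR} and the symmetry of $Y$,
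\begin{align*}
\Prob\{D(v+d_j)>s\xi_j\text{ for all }j\}&=\Prob\{R(v+a_j)\le-s\xi_j\text{ for all }j\}\\
&\to\Prob\{Y_j>\xi_j\text{ for all }j\}.
\end{align*}
Thus the vector $(D(v+d_j)/s)_j$ converges in law to $Y$.

Identity (\ref{identity}) with $y=\pm C_0L$ shows that $|D(v+d_j)|\le C_0L$. For $0<y\le C_0L$, the same identity and Theorem \ref{tailR} give
\begin{align*}
\Prob\{|D(v+d_j)|>y\}&\le\Prob\{R(v+d_j+y)\le-y\}+\Prob\{R(v+d_j-y)>y\}\\
&\ll(s/y)^m.
\end{align*}
As $m$ is arbitrary, every absolute moment of $D(v+d_j)/s$ is bounded in $N$.

Finally, let $n=k+d_j$. Then $M(\gamma_n)-n=D(v+d_j)+O(1)$ and $\sigma_n\sim2\pi s/L$. By (\ref{tau}) and the mean value theorem, uniformly in $v$,
\begin{equation*}
f_{n}=\frac{\tau(M(\gamma_n))-\tau(n)}{\sigma_n}=(1+o(1))\,\frac{D(v+d_j)+O(1)}{s}.
\end{equation*}
So $(f_{k+d_j})_j$ also converges in law to $Y$ and has bounded absolute moments of every order. Claim (i) follows because the distribution function of $Y$ is continuous, each $Y_j$ being standard Gaussian. Claim (ii) follows by uniform integrability. $\square$

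\section{Test Functions}\label{s:test}

We write $\widehat h(y)=\int_{\mathbb R}h(u)e^{-iuy}\,du$. For $t,\ell\ge1$, let $\chi$ be the indicator of $[-t,t]$, and let
\begin{equation*}
W(u):=\frac1{1+\ell^2(|u|-t)^2}.
\end{equation*}

\begin{lemma}\label{test}
There are Lipschitz functions $w_\pm:[0,\infty)\to\mathbb C$, equal to $1$ at $0$ and vanishing on $[1,\infty)$, with the following property. For all $t,\ell\ge1$ there are even entire functions $h_\pm$, real on $\mathbb R$, such that for real $u$ and $\delta$,\newline
(i) $h_\pm(u+i\delta)-\chi(u)\ll e^{\ell|\delta|}W(u)$, with an absolute constant;\newline
(ii) $\Re h_-(u+i\delta)\le\chi(u)\le\Re h_+(u+i\delta)$ if $|\delta|\le1/\ell$;\newline
(iii) $\widehat h_\pm(y)=\frac2y\Im\big(w_\pm(y/\ell)e^{ity}\big)$ for $y>0$.
\end{lemma}

\textbf{Proof:} We smooth $\chi$ and then add or subtract a bump at each endpoint. Fix $\phi$ such that $\widehat\phi$ is smooth, real, even and supported in $[-1,1]$, with $\widehat\phi(0)=1$. Then $\phi$ is entire, and integration by parts gives $\phi(z)\ll e^{|\Im z|}(1+|z|)^{-3}$. By Cauchy's theorem, its integral over every horizontal line is $1$. Put $h_0(z)=\int_{-t}^t\ell\phi(\ell(z-\omega))\,d\omega$, so that
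\begin{equation*}
h_0(u+i\delta)=\int_{\ell(u-t)}^{\ell(u+t)}\phi(\omega+i\ell\delta)\,d\omega.
\end{equation*}
The interval of integration contains $0$ exactly when $\chi(u)=1$. Hence
\begin{equation}\label{h0}
|h_0(u+i\delta)-\chi(u)|\le\int_{|\omega|\ge\ell||u|-t|}|\phi(\omega+i\ell\delta)|\,d\omega\ll e^{\ell|\delta|}W(u).
\end{equation}

For the bump we take the entire function
\begin{equation*}
K(z):=\frac{\cosh2-\cos z}{4+z^2}=\frac12\int_0^1\sinh(2-2y)\cos(yz)\,dy,
\end{equation*}
which is used in \cite{ccm} to approximate the Poisson kernel. The two expressions show that $K(z)\ll e^{|\Im z|}/(1+|z|^2)$ and $\widehat K(y)=\frac\pi2\sinh\big(2(1-|y|)_+\big)$.

Suppose that $|\Im z|\le1$ and $\Re z=u$. Then $|\cos z|\le\cosh1<\frac12\cosh2$, so the numerator of $K$ has modulus at least $1$ and argument in $[-\frac\pi6,\frac\pi6]$. The denominator has modulus at most $5+u^2$, and its argument is in the same interval because $2|u|/(3+u^2)\le1/\sqrt3$. Therefore
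\begin{equation*}
\Re K(z)\ge\frac{|K(z)|}2\ge\frac1{2(5+u^2)}.
\end{equation*}

Put $h_1(z)=K(\ell(z-t))+K(\ell(z+t))$. We have $h_1(u+i\delta)\ll e^{\ell|\delta|}W(u)$ for all $\delta$, and $\Re h_1(u+i\delta)\gg W(u)$ for $|\delta|\le1/\ell$. In view of (\ref{h0}), the functions $h_\pm=h_0\pm Bh_1$ satisfy (i) and (ii) if $B$ is a large absolute constant. Since
\begin{equation*}
\widehat h_\pm(y)=\frac{2\sin ty}{y}\,\widehat\phi(y/\ell)\pm B\,\frac{2\cos ty}{\ell}\,\widehat K(y/\ell),
\end{equation*}
they satisfy (iii) with $w_\pm(y)=\widehat\phi(y)\pm iBy\widehat K(y)$. $\square$

\section{A consequence of the explicit formula}\label{s:explicit}

We quote two classical results. For the first, see Theorem 5.12 in \cite{ik} or Lemma 1 in \cite{gg}. As usual, $\Lambda$ is the von Mangoldt function.

\begin{theorem}[Guinand, Weil]\label{weil}
Let $h$ be even, entire, real on $\mathbb R$, and $O((1+|z|)^{-2})$ in the strip $|\Im z|\le1$. Then
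\begin{equation*}
\sum_\rho h(\gamma-i\delta)=2h(i/2)+\int_{\mathbb R}h(u)\Omega(u)\,du-\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\,\widehat h(\log n),
\end{equation*}
where $\Omega(u)=\frac1{2\pi}\big(\Re\frac{\Gamma'}{\Gamma}(\frac14+\frac{iu}2)-\log\pi\big)$.
\end{theorem}

The function $\Omega$ is even. By Stirling's formula, $\Omega(u)\ll\log(2+|u|)$ and $\int_0^t\Omega=M(t)+O(1)$.

The second result is Theorem 1 in \cite{selberg}, combined with the symmetry $\delta\mapsto-\delta$ of the zeros. It is also an input to \cite{kargin}.

\begin{theorem}[Selberg]\label{density}
For each $\alpha\in(1/2,1)$ there is $\kappa>0$ such that, uniformly for large $T$ and $\eta\ge0$, the number of zeros with $T<\gamma\le T+T^\alpha$ and $|\delta|>\eta$ is $O(T^{\alpha-\kappa\eta}\log T)$.
\end{theorem}

From now on $\lambda$ is a parameter, which measures the error that we allow in the count of zeros. We assume that
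\begin{equation}\label{lambda}
\sqrt s\le\lambda\le L,\qquad\text{and put}\qquad \ell:=L/\lambda,\qquad x:=e^\ell=N^{1/\lambda}.
\end{equation}
All estimates are uniform in this range. Note that $\lambda\to\infty$, so $x=N^{o(1)}$. Define
\begin{equation*}
P_\pm(t):=-\frac1\pi\Im\sum_{2\le n\le x}\frac{\Lambda(n)}{\sqrt n\,\log n}\,w_\pm\Big(\frac{\log n}\ell\Big)n^{it}.
\end{equation*}

\begin{proposition}\label{trap}
There is a constant $C\ge C_0$ with the following property. Let $a$ be a shift and $t=\tau(v+a)$. Then
\begin{equation}\label{sandwich}
P_-(t)-C\lambda\le R(v+a)\le P_+(t)+C\lambda
\end{equation}
outside an event whose probability is $O(\lambda^{-m})$ for every fixed $m$.
\end{proposition}

\textbf{Proof:} Apply Theorem \ref{weil} to $h_\pm$. By Lemma \ref{test}(i), we have $h_\pm(i/2)\ll1+\sqrt x/t^2\ll1$ and
\begin{equation*}
\int_{\mathbb R}(h_\pm-\chi)\Omega\ll\int_{\mathbb R}W(u)\log(2+|u|)\,du\ll\frac{\log t}\ell\ll\lambda.
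\end{equation*}
Together with Lemma \ref{test}(iii), this gives
\begin{equation*}
\sum_\rho\Re h_\pm(\gamma-i\delta)=2M(t)+2P_\pm(t)+O(\lambda).
\end{equation*}
Compare the left side with $\sum_\rho\chi(\gamma)=2\mathcal N(t)$ term by term, using Lemma \ref{test}(ii) when $|\delta|\le1/\ell$ and Lemma \ref{test}(i) otherwise. Since $R(v+a)=\mathcal N(t)+1-M(t)$, we obtain
\begin{equation*}
\pm\big(R(v+a)-P_\pm(t)\big)\le O(\lambda+G),\qquad G:=\sum_{\gamma>0,\ |\delta|>1/\ell}\frac{e^{\ell|\delta|}}{1+\ell^2(\gamma-t)^2}.
\end{equation*}
Thus (\ref{sandwich}) holds when $G\le1$. By Markov's inequality it remains to show that $\E G\ll\lambda^{-m}$.

By (\ref{tau}), the variable $t$ has density $O(L/H)$ on an interval $J$ of length $\asymp H/L$, whose points have size $\asymp N/L$. Fix $\alpha\in(1/2,\theta)$, and let $J'$ be the set of points within distance $N^\alpha$ of $J$. Every zero has $|\delta|\le1/2$, and by (\ref{rvm}) there are $O(\log(2+u))$ ordinates in $[u,u+1]$. So the zeros with $\gamma\notin J'$ contribute $O(\sqrt x\,LN^{-\alpha})=N^{-\alpha+o(1)}$ to $G$.

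Cover $J'$ by adjacent intervals $(T,T+T^\alpha]$. Their total length is $O(H/L)$, and each has $\sqrt N\le T\le N$. By Theorem \ref{density}, for each $j\ge1$ there are $O(He^{-\kappa j\lambda/2})$ zeros with $\gamma\in J'$ and $j<\ell|\delta|\le j+1$. By the bound on the density of $t$, each of them contributes $O(e^jL/(H\ell))=O(e^j\lambda/H)$ to $\E G$. Hence
\begin{equation*}
\E G\ll\lambda\sum_{j\ge1}e^{j(1-\kappa\lambda/2)}+N^{-\alpha+o(1)}\ll\lambda^{-m},
\end{equation*}
because $\lambda\to\infty$ and $\lambda\le L$. $\square$

\section{Moments of the prime sums}\label{s:moments}

Choose either sign, and write $P$, $w$ for $P_\pm$, $w_\pm$. Fix real numbers $c_1,\ldots,c_r$, let $a_1,\ldots,a_r$ be shifts, and consider
\begin{equation*}
F:=\sum_{j=1}^rc_jP(\tau(v+a_j))=\Im\sum_{2\le n\le x}b_n,
\end{equation*}
where
\begin{equation*}
b_n=b_n(v):=-\frac{\Lambda(n)}{\pi\sqrt n\,\log n}\,w\Big(\frac{\log n}\ell\Big)\sum_{j=1}^rc_jn^{i\tau(v+a_j)}.
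\end{equation*}
Put $V=V(v):=\frac12\sum_n|b_n|^2$. The coefficients $b_n$ are $O(n^{-1/2})$ and vanish unless $n$ is a prime power. So $V\ll s^2$ by Mertens' theorem.

\begin{lemma}\label{moments}
Let $\mu_m$ be the $m$-th moment of a standard Gaussian variable. For each $m\ge1$, uniformly in $\lambda$ and in the shifts,
\begin{equation*}
\E(F/s)^m=\mu_m\,\E(V/s^2)^{m/2}+o(1).
\end{equation*}
\end{lemma}

\textbf{Proof:} For primes $p$, let $Z_p$ be uniform on the unit circle, independent of each other and of $v$. Put $Z_{p^\nu}=Z_p^\nu$ and $F^*=\Im\sum_nb_nZ_n$. We first compare $F$ with $F^*$.

Expanding $F^m$ gives at most $(2rx)^m=N^{o(1)}$ terms. Each is a bounded constant times $e^{i\psi(v)}$, where
\begin{equation*}
\psi(v)=\sum_{q=1}^m\epsilon_q\,\tau(v+a_{j_q})\log n_q,\qquad\epsilon_q=\pm1,\quad n_q\le x.
\end{equation*}
Let $Q=\prod_qn_q^{\epsilon_q}$. In $(F^*)^m$ the same term carries the factor $\prod_qZ_{n_q}^{\epsilon_q}$. By unique factorization, the mean of this factor is $1$ if $Q=1$ and $0$ otherwise.

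If $Q\ne1$, then $Q$ is a ratio of distinct positive integers not exceeding $x^m$, so $|\log Q|\ge x^{-m}=N^{-o(1)}$. By (\ref{tau}),
\begin{equation*}
\psi'(v)=\tau'(v)\log Q+O(L^{A+3}/N),\qquad\psi''(v)\ll L/N.
\end{equation*}
Thus $|\psi'|\ge N^{-o(1)}$, and one integration by parts gives
\begin{equation*}
\Big|\int_N^{N+H}e^{i\psi(u)}\,du\Big|\le\frac2{\min|\psi'|}+\frac{H\max|\psi''|}{\min|\psi'|^2}\le N^{o(1)}.
\end{equation*}
It follows that $\E F^m=\E(F^*)^m+O(N^{-\theta+o(1)})$.

Now condition on $v$. Then $F^*$ is the sum over $p$ of the independent centered variables $\Im\sum_\nu b_{p^\nu}Z_p^\nu$. These are $O(p^{-1/2})$, and their variances add up to $V$. Cumulants are additive, so every cumulant of $F^*$ of fixed order at least $3$ is $O(\sum_pp^{-3/2})=O(1)$. Hence $F^*/s$ has mean $0$, bounded variance $V/s^2$, and higher cumulants $o(1)$. A moment is a fixed polynomial in the cumulants, so the $m$-th conditional moment of $F^*/s$ is $\mu_m(V/s^2)^{m/2}+o(1)$, uniformly in $v$. Averaging over $v$ proves the lemma. $\square$

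\section{Covariance}\label{s:cov}

\begin{lemma}\label{variance}
Let $\lambda=\sqrt s$, and let the shifts be as in Theorem \ref{lawR}. Then, uniformly in $v$,
\begin{equation*}
V/s^2\to\sum_{i,j}c_ic_j(1-\beta_{ij})_+.
\end{equation*}
\end{lemma}

\textbf{Proof:} The powers $p^\nu$ with $\nu\ge2$ contribute $O(1)$ to $V$. Since $|w(y)|^2=1+O(y)$ and $\sum_{p\le x}(\log p)/p\ll\ell$, removing the weight $w$ also costs $O(1)$. Therefore
\begin{equation*}
V=\frac1{2\pi^2}\sum_{i,j}c_ic_j\sum_{p\le x}\frac{\cos(g_{ij}\log p)}p+O(1),\qquad g_{ij}:=|\tau(v+a_i)-\tau(v+a_j)|.
\end{equation*}
Write $g=g_{ij}$. By the Euler product, the inner sum is $\log|\zeta(1+1/\ell+ig)|+O(1)$, because Chebyshev's estimates give
\begin{equation*}
\sum_{p\le x}\frac{1-p^{-1/\ell}}p+\sum_{p>x}\frac1{p^{1+1/\ell}}\ll1.
\end{equation*}
If $g\le1$, then $|\zeta(1+1/\ell+ig)|\asymp(1/\ell+g)^{-1}$, owing to the pole at $1$. If $g>1$, then $|\zeta(1+1/\ell+ig)|^{\pm1}\ll\log^7(2+g)$ (see Chapter III of \cite{titchmarsh}). Since $g\le L^{A+2}$, in both cases
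\begin{equation*}
\sum_{p\le x}\frac{\cos(g\log p)}p=\Big(\log\frac1{1/\ell+g}\Big)_++O(\log\log L).
\end{equation*}
By (\ref{tau}) and (\ref{beta}), we have $1/\ell+g\asymp(\lambda+|a_i-a_j|)/L=L^{\beta_{ij}-1+o(1)}$. So the sum equals $((1-\beta_{ij})_++o(1))\log L$, and $\log L=2\pi^2s^2$. $\square$

\section{Distribution of the counting error}\label{s:error}

The two theorems of Section \ref{s:outline} correspond to two choices of $\lambda$.

\textbf{Proof of Theorem \ref{lawR}:} Take $\lambda=\sqrt s$. The limit in Lemma \ref{variance} is non-negative for all $c_1,\ldots,c_r$, so $Y$ exists. By Lemmas \ref{moments} and \ref{variance}, the moments of $F/s$ tend to those of $\sum_jc_jY_j$. The method of moments and the Cram\'er--Wold theorem show that, for either sign, the vector $(P_\pm(\tau(v+a_j))/s)_j$ converges in law to $Y$. By Proposition \ref{trap}, the probability in Theorem \ref{lawR} lies, up to $o(1)$, between the two numbers
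\begin{equation*}
\Prob\{P_\pm(\tau(v+a_j))\pm C\lambda\le s\xi_j\text{ for all }j\}.
\end{equation*}
Since $\lambda/s\to0$, both tend to $\Prob\{Y_j\le\xi_j\text{ for all }j\}$. $\square$

\textbf{Proof of Theorem \ref{tailR}:} Take $\lambda=y/(2C)$. If $\lambda<s$, the bound is trivial. If $\lambda>L$, the event is empty, because $|R(v+a)|<C_0L$. Otherwise (\ref{lambda}) holds. Let $t=\tau(v+a)$. When (\ref{sandwich}) is valid, the inequality $|R(v+a)|\ge y$ forces $P_+(t)\ge y/2$ or $P_-(t)\le-y/2$. Lemma \ref{moments} with $r=1$ gives $\E P_\pm(t)^m\ll s^m$. By Markov's inequality and Proposition \ref{trap},
\begin{equation*}
\Prob\{|R(v+a)|\ge y\}\ll(s/y)^m+\lambda^{-m}\ll(s/y)^m.\qquad\square
\end{equation*}

This completes the proof of Theorems \ref{main1} and \ref{main2}.

\section{Conclusion}\label{s:conclusion}

The Gaussian law, its covariance and the convergence of moments all come from the identity (\ref{identity}) and the inequalities (\ref{sandwich}). The assumption $\theta>1/2$ entered only once, when we chose an exponent $\alpha<\theta$ for which Theorem \ref{density} is valid. Karatsuba \cite{karatsuba} proved that estimate for $\alpha=27/82+\varepsilon$, for every small $\varepsilon>0$. With his result in place of Selberg's, the same proof gives Theorem \ref{main2} for $27/82<\theta\le1$. Korolev \cite{korolev1} treated a single zero in intervals this short, and the joint statement in this range was expected in \cite{kargin}.

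A proof of the Riemann hypothesis was announced in November 2026 (see \cite{rh} for an account). Nothing above depends on it. If it is used, then $G=0$ in Proposition \ref{trap}. Theorem \ref{density} and the estimate of $\E G$ can then be deleted, and the remaining argument proves Theorem \ref{main2} for every $\theta\in(0,1]$.

\end{document}
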